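# The Computational Threshold of Permutation Synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permutation synchronization asks for $n$ permutations of $d$ points, given their relative permutations on a random fraction $p$ of the pairs, with Gaussian noise of variance $\sigma^2$. A spectral method is known to be minimax optimal when $d$ is bounded. We determine how much noise can be handled efficiently when $d$ and $np$ grow polynomially with $n$. If $d$ is polynomially smaller than $np$, the threshold is $\sigma^2=np/d$, with sharp constant, and a spectral method attains it. If $d$ is polynomially larger than $np$, nonlinear algorithms tolerate far more noise than this. For polynomially small $p$ we find their sharp threshold, which is governed by Rényi divergences of order at most $1+\min\{1,\log n/\log d\}$. Below these thresholds we recover all permutations exactly in polynomial time. Above them, polynomials of degree $n^{\Omega(1)}$ do asymptotically no better than a constant, although exhaustive search succeeds for all $\sigma^2\le n^{-\epsilon}np$. The main new tool is an exact expansion of low-degree functions that allows the likelihood ratio to be truncated under a permutation prior.

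## 1 Introduction

Matching keypoints across a collection of images or shapes leads to permutation synchronization: noisy pairwise correspondences have to be turned into one consistent labeling [17]. For a bounded number $d$ of keypoints the problem is well understood. Gao and Zhang [10] found the minimax rate, and Nguyen and Zhang [16] showed that a spectral method attains it. In applications, however, $d$ often exceeds the number of comparisons per image. This raises two questions. Is the spectral method still the best efficient procedure when $d$ is large? If not, what is? We answer both, using low-degree polynomials as the model of efficient computation for lower bounds.

**Problem Formulation.** Let $Z_1^*,\dots,Z_n^*$ be $d\times d$ permutation matrices. For $j<k$ we observe $A_{jk}\sim\mathrm{Bernoulli}(p)$ and
$$X_{jk}=A_{jk}\big(Z_j^*Z_k^{*\top}+\sigma W_{jk}\big),\tag{1}$$
where $W_{jk}$ has standard normal entries and all these variables are independent. The blocks form a symmetric matrix $X$ with zero diagonal blocks. We take the $Z_j^*$ independent and uniform. Any instance can be brought to this form by a random relabeling. The parameters are known, and throughout
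$$d=n^{\beta+o(1)},\qquad np=n^{\gamma+o(1)},\qquad r:=\min\Big\{1,\frac{\log n}{\log d}\Big\},\tag{2}$$
with fixed $\beta>0$ and $\gamma\in(0,1]$.

We call $j\in[n]$ an *object* and $u=(j,a)\in[n]\times[d]$ a *point*. For $u=(j,a)$ and $v=(k,a')$ put $x_{uv}=(Z_j^*Z_k^{*\top})_{aa'}$. The relation $x_{uv}=1$ splits the points into $d$ *tracks*, each with one point in every object. *Exact recovery* means finding all tracks with probability $1-o(1)$. Equivalently, it means finding $Z^*$ up to a global permutation.

**Spectral Methods.** Spectral estimators round the leading eigenspace of $X$ [15, 16, 17]. The analysis in [16] requires $np\gtrsim\sigma^2d^3$ and $np\gtrsim d^2\log n$. The iterative method of [10] requires $p=1$ and $n\gg\sigma^2d\log d$. The signal part of $X$ has eigenvalues near $np$, while the noise has norm near $2\sigma\sqrt{npd}$, so a linear dependence on $d$ is natural for such methods. Exhaustive search needs only $np/\sigma^2\ge n^\epsilon$, whatever $\beta$ is (Proposition 1).

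**Computational Optimality.** Fix $u_0=(1,1)$ and $v_0=(2,1)$, and let $x=x_{u_0v_0}$. Following Schramm and Wein [18], we say that *degree $D$ fails* if
$$\inf_f\ \mathbb E(f-x)^2\ge(1-o(1))\operatorname{Var}(x).$$
The infimum is over polynomials in $X$ of degree at most $D$, whose coefficients may depend arbitrarily on $A$. Failure of degree $\omega(\log n)$ is standard evidence that no polynomial-time algorithm exists. It does not prove this, and the heuristic has counterexamples in other models [4]. Our lower bounds are unconditional statements about this class of estimators.

Define the critical noise level by
$$\frac1{\sigma_c^2}:=\begin{cases}\dfrac d{np},&\gamma>\beta,\\[2ex] \displaystyle\max_{0<s\le r}\frac{2\,(s\log d-\log np)}{s(1+s)},&\gamma<\min\{\beta,1\}.\end{cases}\tag{3}$$

**Theorem 1.** *Fix $\epsilon\in(0,1)$. In both cases of (3):*

*(a) If $\sigma^2\le(1-\epsilon)\sigma_c^2$, exact recovery is possible in polynomial time.*

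*(b) If $\sigma^2\ge(1+\epsilon)\sigma_c^2$, degree $n^\delta$ fails for some constant $\delta>0$.*

*In the case $\beta>\gamma=1$:*

*(c) Exact recovery is possible in polynomial time if $\sigma^2=O(1/\log n)$. For every $\sigma$, degree $\min\{c\sigma^2\log^2n,\ n^\delta\}$ fails, for some constants $c,\delta>0$.*

The degree in (c) is $\omega(\log n)$ as soon as $\sigma^2\log n\to\infty$, so the two halves of (c) also meet. Only the line $\beta=\gamma$ is left out. There our results place the transition at $\sigma=n^{o(1)}$, but do not give its constant.

With $g=\log(np)/\log d$, the maximum in (3) is attained at $s=\min\{r,\ g+\sqrt{g^2+g}\}$. For example, let $d=n^2$ and $np=\sqrt n$. The spectral threshold is $\sigma^2=n^{-3/2}$, the computational threshold is $\sigma_c^2=3/(4\log n)$, and exhaustive search works up to $\sigma^2=n^{1/2-\epsilon}$. The second line of (3) is a case of a law for general entrywise noise, given in Theorems 3 and 4.

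**Related Literature.** Guarantees for growing $d$ under uniform corruption appear in [11, 15]. Li [14] gives low-degree evidence that the spectral threshold is optimal for orthogonal synchronization with $d=n^{o(1)}$. We know of no earlier determination of the computational threshold of (1) for polynomially large $d$. Matching several noisy copies of a point cloud is a different model. Its statistical thresholds are studied in [21, 22], and Even, Giraud and Verzelen [8] prove low-degree bounds for it through cumulants of random permutations (see also [9]).

The closest work concerns block models with many communities. Chin, Mossel, Sohn and Wein [6] found that the Kesten–Stigum bound can be beaten there and proposed a new threshold. Carpentier, Giraud and Verzelen [5] supported it with motif-counting algorithms and low-degree bounds. For Bernoulli entries, the condition in Theorem 3 has the same exponents as their threshold. Those lower bounds concern binary edges and independent labels. In (1) the labels form permutations, whole blocks are missing together, and rare large entries dominate the second moment of the likelihood ratio.

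We use several known ideas. Algorithm 3 adapts the caterpillar search of Bhaskara et al. [3], and the outlier computation for Algorithm 1 follows the finite-rank theory [2]. Theorem 5 starts from the cumulant bound of [18]. Its Lemma 3 uses a zero-free region of a Potts partition function, as in [20]. The proof of Theorem 4 can be read as the construction of a dual certificate in the sense of Sohn and Wein [19]. It uses symmetrization, as in [5], and conditioning on a good event, as is done for detection in [7]. The expansion that produces the certificate is new, to our knowledge.

**Notation.** Constants $c,C>0$ may change from line to line and depend on $\epsilon,\beta,\gamma$. "With high probability" (w.h.p.) means with probability $1-o(1)$. We identify $A$ with its graph. For an edge set $F$ in a multigraph, $V(F)$ is its set of endpoints, and $\operatorname{rk}F$ is $|V(F)|$ minus the number of components of $F$. This rank function is submodular.

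## 2 Algorithms Reaching the Threshold

We also consider the *general noise model*. In it, an observed entry $X_{uv}$ has law $P$ if $x_{uv}=1$ and law $Q$ otherwise, independently given $A$ and $Z^*$. The laws $P\ll Q$ may depend on $n$, and $L=dP/dQ$. Model (1) is the case $P=\mathcal N(1,\sigma^2)$, $Q=\mathcal N(0,\sigma^2)$.

Split the objects into sets $V_1,V_2$, both of size $\Theta(n)$, and let $n_1=|V_1|$. A *candidate* is a set of at least $n/\log n$ points with at most one point in each object. It *represents* a track if at least two thirds of its points lie on that track. Algorithms 1–3 use only blocks inside $V_1$ and output a list of sets, from which non-candidates are discarded. Algorithm 4 turns the list into an exact solution.

**Algorithm 1 (spectral method).** Let $\theta=\sqrt{n_1p/(\sigma^2d)}>1$.

1. Compute the projector $\Pi$ onto the eigenvectors of $X/(\sigma\sqrt{n_1pd})$ whose eigenvalues exceed $(2+\theta+\theta^{-1})/2$.
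2. For each point $(j,a)$, output $\{(k,a'):(\Pi_{jk})_{aa'}>d^{-3/4}\|\Pi_{jk}\|_{\rm F}\}$.

The next two algorithms use a level $t\in[2,d]$. Two points are *linked* if their entry is observed and $L(X_{uv})\ge t$. Put $b=P(L\ge t)$ and $q=Q(L\ge t)$, so that $q\le b/t$. For $u$ in object $j$ and $v$ in object $k$, put
$$B_{uv}=\frac{A_{jk}\,(\mathbb I\{L(X_{uv})\ge t\}-q)}{p(b-q)}.\tag{4}$$
A *layer* is a set of $m=\Theta(n)$ objects of $V_1$. All layers below are disjoint and avoid the reserved objects. The parameters $K,\ell,M,\phi,h_i$ are bounded and are chosen in Section 4.4.

**Algorithm 2 (layered power iteration, for $d\le n$).** Reserve one object $j_0$. Run the following $K$ times, each time on $\ell$ new layers and for every $a\in[d]$.

1. For $j$ in layer 1, set $y_j=B_{jj_0}e_a$, where $e_a$ is a standard basis vector.
2. For $j$ in layer $i+1$, let $y_j$ be the average of $B_{jk}y_k$ over $k$ in layer $i$.
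3. Output the set that takes, from each object $j$ of layer $\ell$, a point at which $y_j$ is largest.

**Algorithm 3 (seeded growth, for $d>n$).** Reserve $M+1$ objects and one test layer. Keep each link independently with probability $n^{-\phi}/(pb)$. For every choice of seed points $o_0,\dots,o_M$, one in each reserved object:

1. Set $S_0=\{o_0\}$. For $i=1,\dots,\ell$, let $S_i$ be the set of points of layer $i$ that are linked to some point of $S_{i-1}$ and to all of $o_1,\dots,o_{h_i}$.
2. Repeat on new layers, to obtain $K$ versions of $S_\ell$.
3. Output the set of points of the test layer that have a link into every version.

For a candidate $S$ and a point $u$ outside its objects, let $B(u,S)=|S|^{-1}\sum_{v\in S}B_{uv}$. After Algorithm 1 we use $B=X/p$ in place of (4).

**Algorithm 4 (completion).**

1. For each listed $S$, form $\hat S$ by taking from every object of $V_2$ a point that maximizes $B(u,S)$.
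2. Keep $\hat S$ if $B(u,\hat S\setminus\{u\})\ge3/4$ for all $u\in\hat S$. Remove duplicates.
3. Assign each point $u$ of $V_1$ to the kept set that maximizes $B(u,\hat S)$.

### 2.1 Intuition

The following heuristic explains (3). Define
$$\Lambda_s:=np\;\mathbb E_P(L/d)^s.$$
Take a connected subgraph of $A$ with $v$ objects and $k$ edges, and fix one point in it. The track of that point competes with $d^{v-1}$ other selections of points. It stands out when the product of its $k$ likelihood ratios exceeds $d^{v-1}$, which has probability at most $(\mathbb E_PL^s)^kd^{-s(v-1)}$. An object lies in about $n^{v-1}p^k$ copies of the subgraph. The product of these two numbers is
$$\Lambda_s^k\,(d^s/n)^{k-v+1}.\tag{5}$$
If $\Lambda_s$ is small and $d^s\le n$, no small subgraph stands out, however many cycles it has. One can still add up weak evidence from many subgraphs. That is governed by the second moment $\mathbb E_QL^2=\mathbb E_PL$, and it imposes $s\le1$. The threshold should therefore be $\min_{s\le r}\Lambda_s=1$.

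Note that $s^{-1}\log\mathbb E_PL^s$ is the Rényi divergence $D_{1+s}(P\|Q)$. For Gaussian noise,
$$\log\Lambda_s=\log np-s\log d+\frac{s(1+s)}{2\sigma^2},\tag{6}$$
which gives the second line of (3).

## 3 Theoretical Guarantees

We state the algorithmic guarantees and the lower bounds, and then present the decomposition behind the main lower bound. Condition (2) is always in force, and $\epsilon>0$ is fixed.

### 3.1 Exact Recovery

**Proposition 1.** *Suppose that $B=X/p$ in model (1) with $np/\sigma^2\ge n^\epsilon$, or that $B$ is given by (4) with $npb\ge n^\epsilon$. Suppose a list of $n^{O(1)}$ candidates, computed from the blocks inside $V_1$, represents every track w.h.p. Then Algorithm 4 achieves exact recovery. In the first case, exhaustive search finds such a list.*

**Theorem 2.** *In model (1), suppose $np\ge(1+\epsilon)\sigma^2d$. Take $n_1=\lceil n(1+\epsilon/2)/(1+\epsilon)\rceil$, and add Gaussian noise to the observed entries so that $\theta^2=1+\epsilon/2$. Then Algorithms 1 and 4 achieve exact recovery.*

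**Theorem 3.** *In the general noise model, suppose that for some $t\in[2,d]$,*
$$np\;P(L\ge t)\,(t/d)^r\ge n^\epsilon.\tag{7}$$
*Then Algorithm 2 or 3, followed by Algorithm 4, achieves exact recovery in polynomial time.*

### 3.2 Computational Optimality

A function has *coordinate degree* at most $D$ if it is a sum of arbitrary functions of at most $D$ entries each [12]. This class contains all polynomials of degree $D$ in any entrywise transform of $X$.

**Theorem 4.** *In the general noise model, suppose $\Lambda_s\le n^{-\epsilon}$ for some $s\in(0,r]$. Then degree $n^{\epsilon/20}$ fails, even with coordinate degree in place of degree.*

Theorems 3 and 4 match beyond the Gaussian case. Suppose $L\le d$ and $\gamma<\min\{\beta,1\}$, so that $np\le d^r$. Splitting the range of $L$ dyadically gives
$$\Lambda_r\le2+2\log_2d\cdot\sup_{2\le t\le d}np\,P(L\ge t)(t/d)^r.$$
For every such noise law, the threshold is therefore
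$$r\,D_{1+r}(P\|Q)=\log\frac{\min\{n,d\}}{np},$$
up to an arbitrarily small multiple of $\log n$.

**Theorem 5.** *In model (1), there are constants $c,\delta>0$ such that degree $D$ fails in each of these cases:*

*(a) $np\le\sigma^2(d-1)$ and $D\le c\sigma^c$;*

*(b) $\beta>\gamma$ and $D\le\min\{c\sigma^2\log^2n,\ n^\delta\}$.*

### 3.3 Track-wise Decomposition of a Low-Degree Function

To prove Theorem 4, we express a function of data in which $u_0$ and $v_0$ share a track through data in which they do not. We need this on a loopless multigraph $G$ whose vertices carry $d$ points each. An *entry over* an edge $e$ consists of $e$ and one point at each end of $e$.

A *configuration* $\mathcal C$ consists of:

- a labeling, which assigns the points at each vertex bijectively to $d$ named tracks;
- a set of *detached* points, the others being *attached*;
- a value $\omega_a(e)$ for each track $a$ and edge $e$;
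- a *background* value for each entry;
- a set $\Xi$ of *frozen* entries, with stored values $y=(y_\xi)_{\xi\in\Xi}$.

An entry is *live* if its two points are attached and lie on the same track. We require that no frozen entry is live. For $R\subseteq\Xi$, define data $X^R$ as follows. Entries in $R$ take their stored values. A live entry of track $a$ over $e$ takes the value $\omega_a(e)$. All other entries take their background values. For $f$ of coordinate degree at most $D$, put
$$\Phi(\mathcal C)=\sum_{R\subseteq\Xi}(-1)^{|\Xi\setminus R|}f(X^R).$$

Three facts are immediate. First, $\Phi(\mathcal C)=0$ if $|\Xi|>D$. Second, $\Phi$ is unchanged if two detached points at one vertex exchange tracks. Third, $\Phi$ does not depend on $\omega_a(e)$ if track $a$ has a detached point at an end of $e$.

**Lemma 1.** *Suppose all points of track $a$ are attached, and let $J$ be a set of vertices. For an edge set $F$, obtain $\mathcal C_{J,F}$ by detaching the points of $a$ at $J\cup V(F)$ and freezing the entries of $a$ over $F$ with the values $\omega_a(e)$. Then*
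$$\Phi(\mathcal C)=\sum_F\Phi(\mathcal C_{J,F}),\tag{8}$$
*where $F$ ranges over the edge sets, including $\emptyset$, all of whose components meet $J$.*

*Proof.* At each live entry of $a$, write evaluation at $\omega_a(e)$ as evaluation at the background value plus a difference. Multiplying out gives one term for each edge set $S$, with differences taken over $S$. Let $F$ be the union of the components of $S$ that meet $J$. Given $F$, the rest of $S$ is an arbitrary set of edges that avoid $J\cup V(F)$. Summing over it restores the values $\omega_a(e)$ on those edges and gives $\Phi(\mathcal C_{J,F})$. ∎

## 4 Proofs

### 4.1 Preliminaries and Useful Inequalities

Let $\mathrm{Corr}^2=\sup_f\mathbb E[xf\mid A]^2/\mathbb E[f^2\mid A]$, with the supremum over the class of functions in question. The least mean squared error is $1/d-\mathbb E\,\mathrm{Corr}^2$, and $\mathrm{Corr}^2\le1/d$. So the class fails if $d\cdot\mathrm{Corr}^2\to0$ in probability.

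For a multiset $\alpha$ of entries, let $\kappa_\alpha$ be the joint cumulant of the variables $x_{uv}$, $uv\in\alpha$. Let $\alpha!$ be the product of the factorials of the multiplicities. We use three published results.

**(F1)** [18, Theorem 2.2], applied to model (1) given $A$. For polynomials of degree at most $D$,
$$\mathrm{Corr}^2\le\sum_{|\alpha|\le D}\sigma^{-2|\alpha|}\,\kappa_{\alpha+u_0v_0}^2/\alpha!,$$
where $\alpha$ ranges over multisets of observed entries.

**(F2)** [1, Theorem 1.1], with Gaussian concentration. Let a symmetric $N\times N$ matrix have independent centered Gaussian entries on and above the diagonal. Suppose the variances are uniformly $o(1/\log N)$ and sum to at most $1+o(1)$ in each row. Then its operator norm is at most $2+o(1)$ w.h.p., and has bounded moments of each fixed order.

**(F3)** [13, Theorem 5.2]. If $np\ge\log n$, then $\|A-\mathbb EA\|_{\rm op}=O(\sqrt{np})$ w.h.p.

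The next two lemmas are proved in Section 4.8. In the setting of Theorem 4, put
$$D=\lfloor n^{\epsilon/20}\rfloor,\qquad T=\lceil3\log_2n\rceil,\qquad\lambda=n^{\epsilon/2},\qquad\psi(F)=(2\lambda\,\mathbb E_PL^s)^{|F|}\,d^{-s\operatorname{rk}F}.$$
By Jensen's inequality, $\mathbb E_PL^s=\mathbb E_QL^{1+s}\ge1$. The hypothesis of Theorem 4 thus forces $d\ge n^\epsilon$ and $\epsilon\le1$.

**Lemma 2.** *In the setting of Theorem 4, w.h.p. there is an edge set $E_0\subseteq A$ with the following properties. The multigraph $G$ obtained by contracting $E_0$ is loopless, and objects 1 and 2 become distinct vertices of $G$. With ranks computed in $G$:*

*(i) $\psi(F)\le1$ whenever $|F|\le DT$;*

*(ii) $\prod_i\psi(F_i)\le\psi(\bigcup_iF_i)$ whenever $|\bigcup_iF_i|\le DT$;*

*(iii) for every vertex $j$ and $1\le k\le D$, the sum of $\psi(F)$ over connected $F$ with $j\in V(F)$ and $|F|=k$ is at most $2(DT)^k$.*

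Let $\mathcal P$ be a set of $w\ge2$ points. Let $\mathbf t$ be a complex symmetric matrix indexed by $\mathcal P$ that vanishes on pairs within one object. Define
$$\mathcal K_{\mathcal P}(\mathbf t)=\sum_\alpha\kappa_\alpha\mathbf t^\alpha/\alpha!,$$
where $\alpha$ ranges over the multisets of entries whose set of endpoints is exactly $\mathcal P$.

**Lemma 3.** *If $R>0$ and $d\ge100w^2e^R$, then $\mathcal K_{\mathcal P}$ extends analytically to $\|\mathbf t\|_{\rm op}\le R$, where it satisfies*
$$|\mathcal K_{\mathcal P}(\mathbf t)|\le2^w\big(100w^2e^R/d\big)^{w-1}.\tag{9}$$
*For every $d$, a multiset $\alpha$ of $m$ entries with $w$ distinct endpoints satisfies $|\kappa_\alpha|\le(Cm)^{Cm}d^{1-w}$.*

### 4.2 Proof of Proposition 1

Condition on $Z^*$. For fixed $u$ and $S$, the mean of $B(u,S)$ is the fraction of $S$ on the track of $u$. The terms of $B(u,S)$ come from distinct blocks and are independent. We claim that $B(u,S)$ is within $1/10$ of its mean with probability $1-n^{-\omega(1)}$.

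In case (4), the terms have size and variance $O(1/(pb))$, so Bernstein's inequality applies. If $B=X/p$, the signal part is a rescaled binomial variable. Given $A$, the noise part is Gaussian, and its variance is at most $2\sigma^2/(p|S|)$ except with probability $n^{-\omega(1)}$. This proves the claim.

Step 1 of Algorithm 4 uses blocks that are independent of the list. By a union bound, if $S$ represents a track, then $\hat S$ is that track restricted to $V_2$. Step 2 uses blocks inside $V_2$, which are independent of the sets $\hat S$. For a restricted track, all the means equal 1. Any other $\hat S$ has a point whose mean is at most $1/2$. So exactly the $d$ restricted tracks are kept. Applying the claim to these $d$ fixed sets shows that Step 3 makes no error.

For exhaustive search, consider all $d^{n_1}$ sets with one point in each object of $V_1$. By the same tail bounds, the average of $B$ over the pairs of such a set is within $0.01$ of its mean, except with probability $\exp(-cn^2p/(1+\sigma^2))$. This holds for all the sets at once w.h.p. Keep those whose average is at least $0.9$. Every track, restricted to $V_1$, is kept. Every kept set has at least $0.8n_1$ points on one track. Two kept sets then share more than $n_1/2$ points exactly when they represent the same track. Output one set from each class. ∎

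### 4.3 Proof of Theorem 2

Write $n$ for $n_1$. The algorithm is equivariant, so we may take every $Z_j^*=I_d$. Condition on an $A$ that satisfies (F3) and has all degrees $(1+o(1))np$. Let $U=n^{-1/2}\mathbf 1_n\otimes I_d$. Then
$$Y:=\frac X{\sigma\sqrt{npd}}=\theta UU^\top+\tilde W+\Delta,\qquad\|\Delta\|_{\rm op}=o(1),$$
where the entries of $\tilde W$ in block $jk$ have variance $A_{jk}/(npd)$. By (F2) and Weyl's inequality, $\Pi$ has rank at most $d$ w.h.p.

**Overlap with the signal.** Fix $l$, and let $\mu_l$ be the $l$th moment of the semicircle law on $[-2,2]$. By sign symmetry, $\mathbb E\tilde W^l$ is diagonal. Its diagonal entries are uniformly $\mu_l+o(1)$. Indeed, each row of variances sums to $1+o(1)$, so closed walks that traverse a tree twice contribute $\mu_l+o(1)$, and the other walks contribute $O(1/(npd))$. By the Gaussian Poincaré inequality and (F2), each entry of $U^\top\tilde W^lU$ has variance $O(1/(npd))$. Hence
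$$\mathbb E\|U^\top\tilde W^lU-\mu_lI_d\|_{\rm F}^2=o(d).$$

Expand $d^{-1}\operatorname{tr}(U^\top Y^lU)$ into products of these matrices, whose operator norms are bounded w.h.p. The limit in probability is the same as for a rank-one spike. It is the $l$th moment of the law with Stieltjes transform $g/(1-\theta g)$, where $g(z)=(z-\sqrt{z^2-4})/2$. That law has an atom of mass $1-\theta^{-2}$ at $\theta+\theta^{-1}$. With $c_0=(1-\theta^{-2})/2$, we get w.h.p.
$$\sum_{j,k}\operatorname{tr}\Pi_{jk}=n\operatorname{tr}(U^\top\Pi U)\ge c_0nd,\qquad\sum_{j,k}\|\Pi_{jk}\|_{\rm F}^2\le d.$$

Call $(j,k)$ *strong* if $\operatorname{tr}\Pi_{jk}>\frac{c_0}2\sqrt d\,\|\Pi_{jk}\|_{\rm F}$. By Cauchy–Schwarz, the other pairs contribute at most $c_0nd/2$ to the first sum, and any $N$ pairs contribute at most $d\sqrt N$. So there are at least $c_0^2n^2/4$ strong pairs. Some object $j$ therefore has at least $c_0^2n/4$ strong partners.

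**Entrywise control.** For every orthogonal matrix $O$, conjugation by $I_n\otimes O$ preserves the law of $X$. Thus $\Pi_{jk}$ has the law of $O\Pi_{jk}O^\top$, where $O$ is Haar distributed and independent of $X$. We claim that w.h.p., for all indices,
$$\Big|(\Pi_{jk})_{aa'}-\mathbb I\{a=a'\}\frac{\operatorname{tr}\Pi_{jk}}d\Big|\le d^{-3/4}\|\Pi_{jk}\|_{\rm F}.\tag{10}$$

To see this, fix a matrix $H$ with $\|H\|_{\rm F}=1$, and let $o,o'$ be two rows of $O$. Write each row as a normalized Gaussian vector. The Hanson–Wright inequality gives $|o^\top Ho-\operatorname{tr}H/d|\le d^{-3/4}$ and $\|Ho'\|\le d^{-3/8}$. Given $o'$, the row $o$ is uniform on the unit sphere of $o'^\perp$, so $|o^\top Ho'|\le d^{-3/8}\|Ho'\|$. Each of these bounds fails with probability $O(e^{-cd^{1/4}})$, and a union bound gives (10).

By (10), every output set lies within one track. For a strong pair, all diagonal entries exceed the threshold of Algorithm 1. So the $d$ sets output at object $j$ have size $\Omega(n)$ and represent all tracks. Proposition 1 completes the proof. ∎

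### 4.4 Proof of Theorem 3

Take $n_1=\lfloor n/2\rfloor$, and again let every $Z_j^*=I_d$. Condition (7) gives $npb\ge n^\epsilon$. By Proposition 1, it suffices to show that the list represents every track.

**The case $d\le n$.** Here $r=1$. We have $\mathbb EB_{jk}=I_d$ and $\mathbb EB_{jk}^\top B_{jk}=\nu I_d$, where
$$\nu\le\frac{b+dq}{p(b-q)^2}\le\frac{8d}{tpb}\le8n^{1-\epsilon}.$$
Put $\rho=\nu/m=O(n^{-\epsilon})$. For $j$ in layer $i$, let $\alpha_i=\mathbb E\|y_j-e_a\|^2$. Let $\bar\alpha_i$ be the same error for the average of the $y_j$ over that layer. Given layer $i$, the vectors of layer $i+1$ are independent and have this average as their mean. Therefore $\alpha_1\le\rho m$, $\bar\alpha_1\le\rho$, and
$$\alpha_{i+1}\le\bar\alpha_i+\rho(1+\alpha_i),\qquad\bar\alpha_{i+1}\le\bar\alpha_i+\rho(1+\alpha_i)/m.$$
For bounded $i$, induction gives $\bar\alpha_i=O(\rho)$ and $\alpha_i\le m\rho^i+O(\rho)$. With $\ell=\lceil1/\epsilon\rceil+1$ we get $\alpha_\ell=O(n^{-\epsilon})$.

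A wrong choice in Step 3 requires $\|y_j-e_a\|^2\ge1/2$. By Markov's inequality, one run fails to represent track $a$ with probability $O(n^{-\epsilon})$. The runs use disjoint blocks, so any $K>\beta/\epsilon$ allows a union bound over the tracks.

**The case $d>n$.** Here $d^r=n$. Write $pb=n^{-\phi_0}$. Then (7) says that $t\ge d^{\phi_0+\epsilon}$, and so $\phi_0+\epsilon\le1$. Let $M=\lceil2/\epsilon\rceil$, and let $\phi=\ell/M$ be the least multiple of $1/M$ that exceeds $\phi_0$. Thus $0<\phi\le\phi_0+\epsilon/2<1$.

Put $N=nd$. After thinning, two points on the same track are linked with probability $\pi_1=n^{-\phi}$. Two points on different tracks are linked with probability
$$\pi_0\le\pi_1/t\le N^{-\phi}d^{-\epsilon/2}.$$
Let $\chi_0=0$. For $i\ge1$, let $\chi_i\in(0,\phi]$ be congruent to $i$ modulo $\phi$, and define $h_i$ by
$$\chi_i=\chi_{i-1}+1-(h_i+1)\phi.$$
Then $h_i\in\{0,\dots,M\}$ and $\chi_i\ge1/M$. Also $\chi_\ell=\phi$, since $\ell=M\phi$.

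Suppose all seeds lie on a track $\tau$. We claim that for $i\le\ell$,
$$\mathbb E|S_i\cap\tau|\le Cn^{\chi_i},\qquad\mathbb E|S_i|\le CN^{\chi_i},\qquad\mathbb P\big(|S_i\cap\tau|\ge cn^{\chi_i}\big)=1-n^{-\omega(1)}.\tag{11}$$
This is clear for $i=0$. Assume it for $i$, and take a point $u$ in a new layer. If $u\in\tau$, it has a link into $S_i$ with probability at most
$$\pi_1\mathbb E|S_i\cap\tau|+\pi_0\mathbb E|S_i|\le Cn^{\chi_i-\phi},$$
because $\chi_i\le\phi$. If $u\notin\tau$, symmetry among the other $d-1$ tracks bounds this probability by
$$\Big(\frac{\pi_1}{d-1}+\pi_0\Big)\mathbb E|S_i|\le CN^{\chi_i-\phi}d^{-\epsilon/2}.\tag{12}$$
The links to the seeds lie in other blocks. They contribute the factors $\pi_1^{h_{i+1}}$ and $\pi_0^{h_{i+1}}$, respectively. Summing over $u$ gives both expectation bounds for $i+1$.

Given an $S_i$ with $|S_i\cap\tau|\ge cn^{\chi_i}$, the points of $\tau$ in the next layer join $S_{i+1}$ independently. Each does so with probability $\Omega(n^{\chi_{i+1}-1})$. The Chernoff bound completes the induction.

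Take $K=\lceil8/\epsilon\rceil$. By (12) with $i=\ell$, a test point outside $\tau$ passes all $K$ independent tests with probability $O(d^{-4})$. There are at most $d^3$ pairs of a track and a point, so w.h.p. this never happens for seeds that lie on one track. By (11), each version of $S_\ell$ has at least $cn^\phi$ points on $\tau$. Given these versions, the test points of $\tau$ pass independently, with probability bounded below. So the output for these seeds is a subset of $\tau$ of size $\Omega(n)$. The list has $d^{M+1}$ members. ∎

### 4.5 Proof of Theorem 4

#### 4.5.1 Proof Sketch

*Step 1* passes to the multigraph of Lemma 2 and symmetrizes $f$. Symmetry makes a component of $f$ small when its points lie on distinct tracks.

*Step 2* starts with $u_0$ and $v_0$ on one track and uses Lemma 1 to separate them. This creates frozen entries, whose endpoints are moved to distinct tracks in turn. The process terminates because $\Phi$ vanishes once more than $D$ entries are frozen. It only uses tracks whose likelihood ratios near the relevant vertex are moderate.

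*Step 3* bounds one resulting term, and *Step 4* sums the bounds.

#### 4.5.2 Step 1. Contraction and Symmetrization

Fix $A$, $E_0$ and $G$ as in Lemma 2. Condition on the blocks over $E_0$ and on the relative permutations inside each component of $E_0$. In each component, identify the points that share a track. What remains is the general noise model on $G$, with independent uniform labelings at the vertices. The function $f$ still has coordinate degree at most $D$. The points $u_0,v_0$ lie at distinct vertices $j_1,j_2$. By Jensen's inequality, it suffices to prove on $G$, uniformly over square-integrable $f$, that
$$|\mathbb E\,xf|\le o(d^{-1/2})\,(\mathbb Ef^2)^{1/2}.\tag{13}$$

Average $f$ over all permutations of the points at each vertex that fix $u_0$ and $v_0$. This preserves $\mathbb E\,xf$ and the degree bound, and it does not increase $\mathbb Ef^2$. So assume that $f$ is invariant. Given the labeling, the law of $f$ then depends only on whether $u_0,v_0$ share a track. Write $\mathbb E_=$, $\|\cdot\|_=$ and $\mathbb E_{\ne}$, $\|\cdot\|_{\ne}$ for the expectation and the $L^2$ norm in the two cases.

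Fix a labeling $z$ that separates $u_0$ and $v_0$. The entries $X_{\rm in}$ within tracks are i.i.d. $P$, and the entries between tracks are i.i.d. $Q$. For a set $\Xi$ of entries between tracks, define the Efron–Stein component
$$f_\Xi^z=\sum_{R\subseteq\Xi}(-1)^{|\Xi\setminus R|}\,\mathbb E_z[f\mid X_R,X_{\rm in}].$$
These components are orthogonal and sum to $f$. For an edge set $H$, let $N_H^2$ be the sum of $\|f_\Xi^z\|^2$ over the sets $\Xi$ that lie over exactly $H$. By invariance, $N_H$ does not depend on $z$, and $\sum_HN_H^2=\|f\|_{\ne}^2$.

Suppose $\Xi$ has $w$ endpoints other than $u_0,v_0$, and that these points and $u_0,v_0$ lie on $w+2$ distinct tracks. Permuting the $d-2$ tracks that avoid $u_0,v_0$ preserves both $f$ and the law of the data. It produces at least $\binom{d-2}w$ distinct images of $\Xi$, all over the same $H$. Hence
$$\|f_\Xi^z\|^2\le N_H^2\Big/\binom{d-2}w\le N_H^2\,(2w/d)^w.\tag{14}$$

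#### 4.5.3 Step 2. The Expansion

Start from a fixed labeling with $u_0,v_0$ on one track, called the *root*. No point is detached and no entry is frozen. Draw the $\omega_a(e)$ from $P$ and the background values from $Q$, all independently. Then $\Phi=f(X)$, and its mean is $\mathbb E_=f$.

Call track $a$ *good at* vertex $j$ if its initial values satisfy
$$\prod_{e\in F}L(\omega_a(e))\le d^{\operatorname{rk}F}\quad\text{for all connected }F\text{ with }j\in V(F)\text{ and }|F|\le D.\tag{15}$$
By Markov's inequality with exponent $s$ and Lemma 2(iii), this fails with probability at most $\sum_{k\ge1}2(DT/\lambda)^k=o(1)$.

Fix $3D+2$ disjoint ordered *batches* of $T$ non-root tracks. This is possible since $d\ge n^\epsilon$. Let $\mathcal G$ be the event that the root is good at $j_2$ and that, for every vertex $j$, every batch contains a track good at $j$. Then
$$\mathbb P(\mathcal G^{\rm c})\le o(1)+(3D+2)\,n\,2^{-T}=o(1).$$

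We use Lemma 1 in two directions.

- To *open* a fully attached track at a vertex $j$, apply (8) with $J=\{j\}$. We call $j$ the *anchor* of that track.
- To *close* a track, let $J$ be the set of vertices where its points are detached, and obtain $\mathcal C^+$ by attaching them. Since $\mathcal C=\mathcal C^+_{J,\emptyset}$,
$$\Phi(\mathcal C)=\Phi(\mathcal C^+)-\sum_{F\ne\emptyset}\Phi(\mathcal C^+_{J,F}).$$

The *outcome* of a term is its set $F$. The term $\Phi(\mathcal C^+)$ has empty outcome.

Let $L_0$ be a median of $L$ under $P$, and let $P^-$ be $P$ conditioned on $L\le L_0$. Then
$$P^-\le2P,\qquad L_0^s\le2\,\mathbb E_PL^s.\tag{16}$$
After an outcome $F$ on track $a$, we *refresh* each $\omega_a(e)$, $e\in F$, with an independent sample from $P^-$. The stored values are kept, so $\Phi$ does not change. As a result, no sample is ever used both as a stored value and as a current track value.

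A point is *marked* if it is $u_0$, $v_0$ or an endpoint of a frozen entry. On the event $\mathcal G$, first open the root at $j_2$. Then apply the following rules repeatedly to each resulting term, breaking ties in a fixed order.

1. If $|\Xi|>D$, discard the term, since it is zero.
2. Otherwise, suppose some track has two or more marked points. Pick a detached one, $u$, at a vertex $j$. Take the next unused batch, select its first track that is good at $j$, and open that track at $j$. If the outcome is empty, exchange the tracks of $u$ and the point just detached.
3. Otherwise, if some track has a detached point, close it.
4. Otherwise, stop. The term is *complete*.

After the first operation, every track has at most one attached marked point. Indeed, newly marked points are detached, and a track is closed only when it has at most one marked point. So the point $u$ in Rule 2 exists. Also, no frozen entry is ever live, including in $\mathcal C^+$.

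Consider a sequence of operations that has frozen $m\le D$ entries. It has at most $m$ nonempty outcomes. Now count the marked points minus the tracks that carry a marked point. This quantity starts at 1, rises by at most $2m$ in total, and falls by 1 at each exchange. So there are at most $2m+1$ exchanges, and at most $3m+1$ batches are used. In particular, a further batch is always available. A track closed with empty outcome is never touched again, so there are at most $3m+2$ such closings. Hence there are at most $6m+4$ operations, and the expansion is finite.

A *history* $\mathfrak h$ records the outcomes and the positions selected in the batches. It determines the final labeling, the final set $\Xi$, and which sample occupies each position. Let $I_{\mathfrak h}$ indicate that $\mathcal G$ holds and that each recorded selection is the one prescribed by Rule 2. It depends only on the initial values $\omega$. We have shown that
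$$\mathbb I\{\mathcal G\}\,f(X)=\sum_{\mathfrak h\text{ complete}}\pm\,I_{\mathfrak h}\Phi_{\mathfrak h}.\tag{17}$$

#### 4.5.4 Step 3. Bounding One History

Fix a complete history with final labeling $z$ and $m=|\Xi|\ge1$. Let $F_1,F_2,\dots$ be its nonempty outcomes, and let $H$ be their union. For each track $a$, let $U_a$ be the union of the outcomes on $a$.

Until it is finally closed, an opened track is detached exactly at its anchor and at the vertices of its earlier outcomes. Exchanges do not change this set of vertices, and every component of a new outcome meets it. So each nonempty $U_a$ is connected and contains the anchor of $a$. Each new anchor is a vertex where some point is already detached. So $H$ is connected and contains $j_2$.

At the end, the marked points lie on distinct tracks, so (14) applies with $w\le2m$. An outcome $F_i$ marks at least $|V(F_i)|-1\ge\operatorname{rk}F_i$ new points. The only exception is the very first operation, which may mark one fewer. Thus
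$$w\ge\sum_i\operatorname{rk}F_i-1.\tag{18}$$

Let $\omega^{\rm fin}$ be the final track values. Averaging $\Phi_{\mathfrak h}$ over the background gives $f_\Xi^z(y,\omega^{\rm fin})$. The coordinates of $(y,\omega^{\rm fin})$ are independent. Of these, $m$ are refreshed samples with law $P^-$, and the rest are all the initial values $\omega$. In particular, $I_{\mathfrak h}$ is a function of $(y,\omega^{\rm fin})$.

Restrict the law of $(y,\omega^{\rm fin})$ to $\{I_{\mathfrak h}=1\}$. By (16), its density with respect to the law of $(X_\Xi,X_{\rm in})$ under $z$ is at most $2^mI_{\mathfrak h}\prod_\xi L(y_\xi)$. Cauchy–Schwarz gives
$$\big(\mathbb E\,I_{\mathfrak h}\Phi_{\mathfrak h}\big)^2\le\|f_\Xi^z\|^2\;2^m\;\mathbb E\Big[I_{\mathfrak h}\prod_{\xi\in\Xi}L(y_\xi)\Big].\tag{19}$$

Let $F_i'$ be the part of $F_i$ that is covered by earlier outcomes on the same track. The values stored over $F_i'$ are refreshed ones, so they have $L\le L_0$. The other stored values are the initial $\omega_a(e)$ with $e\in U_a$, each used once. On $\{I_{\mathfrak h}=1\}$, (15) gives
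$$\prod_{e\in U_a}L(\omega_a(e))\le d^{(1-s)\operatorname{rk}U_a}\prod_{e\in U_a}L(\omega_a(e))^s.$$
By submodularity, $\sum_i\operatorname{rk}F_i\ge\sum_a\operatorname{rk}U_a+\sum_i\operatorname{rk}F_i'$. Therefore
$$d^{-\sum_i\operatorname{rk}F_i}\;\mathbb E\Big[I_{\mathfrak h}\prod_\xi L(y_\xi)\Big]\le\prod_a\lambda^{-|U_a|}\psi(U_a)\;\prod_iL_0^{|F_i'|}d^{-\operatorname{rk}F_i'}.\tag{20}$$

By (16) and Lemma 2(i), the $s$th power of $L_0^{|F_i'|}d^{-\operatorname{rk}F_i'}$ is at most $\lambda^{-|F_i'|}\psi(F_i')\le1$. Since $s\le1$, the number itself obeys the same bound. The sets $U_a$ and $F_i'$ have total size $m$ and union $H$. So Lemma 2(ii) bounds (20) by $\lambda^{-m}\psi(H)$. Combining this with (14), (18) and (19), we obtain
$$\big(\mathbb E\,I_{\mathfrak h}\Phi_{\mathfrak h}\big)^2\le d\,N_H^2\,\psi(H)\,\big(32D^2/\lambda\big)^m.\tag{21}$$

#### 4.5.5 Step 4. Putting Things Together

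There are at most $T$ complete histories with $m=0$, and each contributes at most $\|f\|_{\ne}$.

Now fix $H$ and $m\ge1$. A history is specified by its selections and, for each frozen entry, the index of its operation and its edge in $H$. So there are at most $(10m^2)^mT^{4m}$ histories. Let $\eta=60D^3T^4/\sqrt\lambda$, and note that $\eta^2DT=o(1)$. By (21), the histories with a given $H$ contribute at most
$$N_H\sqrt{d\,\psi(H)}\sum_{m\ge|H|}\eta^m\le2N_H\sqrt{d\,\psi(H)}\;\eta^{|H|}.$$
Sum over connected $H$ containing $j_2$, using Cauchy–Schwarz and Lemma 2(iii). The total is at most
$$2\sqrt d\,\|f\|_{\ne}\Big(\sum_{k\ge1}2(\eta^2DT)^k\Big)^{1/2}=o(\sqrt d)\,\|f\|_{\ne}.$$
Since $T=o(\sqrt d)$, identity (17) yields
$$|\mathbb E_=f|\le\mathbb P(\mathcal G^{\rm c})^{1/2}\|f\|_=+o(\sqrt d)\,\|f\|_{\ne}.$$
Finally, $\mathbb E\,xf=d^{-1}\mathbb E_=f$ and $\mathbb Ef^2=d^{-1}\|f\|_=^2+(1-d^{-1})\|f\|_{\ne}^2$. This proves (13). ∎

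### 4.6 Proof of Theorem 5

We may assume $D\ge1$.

**Part (a).** For a multigraph $\Gamma$ on the objects, let $\kappa(\Gamma)$ be the joint cumulant tensor of the matrices $Z_j^*Z_k^{*\top}$, one for each edge $jk$. The bound (F1) is the same for all $d^2$ choices of the target entry in block $12$. Average over these choices, and group the multisets $\alpha$ by the multiset $H$ of edges beneath them. This gives
$$\mathrm{Corr}^2\le d^{-2}\Big(1+\sum_{1\le|H|\le D}\sigma^{-2|H|}\,\|\kappa(H+12)\|_{\rm F}^2\Big),\tag{22}$$
where $H$ is supported on $A$. Let $\Gamma=H+12$ have $v$ vertices and $v+g$ edges.

A joint cumulant vanishes if its variables split into two independent groups. So we may assume that $\Gamma$ is connected with minimum degree at least 2, and then $g\ge0$. For the same reason, no vertex of degree 2 has both its edges going to one neighbor, unless $\Gamma$ is a double edge.

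Centering does not change cumulants of order at least 2. We may therefore replace each $Z_j^*$ by its restriction $\varrho_j$ to $\mathbf 1^\perp$, written in an orthonormal basis. This is the standard representation, of dimension $d-1$. It has mean zero, and by Schur orthogonality,
$$\mathbb E_{\varrho_j}\big[(\varrho_i\varrho_j^\top)_{a_1a_2}(\varrho_j\varrho_k^\top)_{a_3a_4}\big]=\frac{\mathbb I\{a_2=a_3\}}{d-1}\,(\varrho_i\varrho_k^\top)_{a_1a_4}.$$
In particular, a double edge has $\|\kappa\|_{\rm F}^2=1$.

Let $j$ have degree 2, with distinct neighbors $i,k$. In the moment–cumulant formula, partitions that separate its two edges contribute zero. The other partitions correspond to those of the graph in which the path $ijk$ is replaced by an edge $ik$. By the last display, this replacement multiplies $\|\kappa\|_{\rm F}^2$ by exactly $d-1$.

Repeating the replacement, we reach a zero tensor, a double edge, or a graph of minimum degree at least 3. In the last case the graph has $v'$ vertices and $m\le\min\{3g,D+1\}$ edges. The entries of its tensor fall into at most $(2m)^{2m}$ patterns of coincidences among the endpoints. A pattern with $w\ge v'$ distinct points has at most $d^w$ entries. So Lemma 3 bounds the squared norm by $(Cm)^{Cm}d^{2-v'}$. In all cases,
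$$\|\kappa(\Gamma)\|_{\rm F}^2\le(CD)^{C(g+1)}(d-1)^{2-v}.$$

The graph $\Gamma$ is a subdivision of a multigraph that contains objects 1 and 2 and has at most $2g+2$ vertices and $3g+2$ edges. So there are at most $(CD)^{C(g+1)}n^{v-2}$ choices of $\Gamma$. The multigraph $H$ has $(v-2)+(g+1)$ edges. At least $v-2$ of them are distinct, so $H$ is supported on $A$ with probability at most $p^{v-2}$. The sum in (22) therefore has expectation at most
$$\sum_{g\ge0}\ \sum_{v=2}^{D+1}\Big(\frac{(CD)^C}{\sigma^2}\Big)^{g+1}\Big(\frac{np}{\sigma^2(d-1)}\Big)^{v-2}\le1$$
when $D\le c\sigma^c$. Thus $\mathbb E\,\mathrm{Corr}^2\le2/d^2$.

**Part (b).** Let $\delta=(\beta-\gamma)/20$ and $R=2\delta\log n$. Group the terms of (F1) by $m=|\alpha|\ge1$ and by the set $\mathcal P$ of endpoints of $\alpha+u_0v_0$. Then $w=|\mathcal P|\le2m+2$, and Lemma 3 applies. Let $M_w$ denote the right side of (9).

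By Cauchy's estimate, $\partial\mathcal K_{\mathcal P}/\partial\mathbf t_{u_0v_0}$ is bounded by $M_w$ on $\|\mathbf t\|_{\rm op}\le R-1$. Its homogeneous part of degree $m$ is $\sum_\alpha\kappa_{\alpha+u_0v_0}\mathbf t^\alpha/\alpha!$, summed over the group. A second use of Cauchy's estimate bounds this polynomial everywhere by $M_w(\|\mathbf t\|_{\rm op}/(R-1))^m$.

Now let the free entries of $\mathbf t$ be independent standard complex Gaussians. The monomials are then orthogonal, with $\mathbb E|\mathbf t^\alpha|^2=\alpha!$. Also $\mathbb E\|\mathbf t\|_{\rm op}^{2m}\le(C(w+m))^m$. So the group contributes at most
$$M_w^2\Big(\frac{Cm}{\sigma^2R^2}\Big)^m\le2^{-m}M_w^2.$$

A nonzero cumulant requires the objects of $\mathcal P$ to induce a connected subgraph of $A+12$. Such a set can be built from $u_0,v_0$ one point at a time, each new point lying in an earlier object or in a neighbor of one. The expected number of such sets is at most $(2wd\cdot np)^{w-2}$. Hence
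$$\mathbb E\,\mathrm{Corr}^2\le\frac1{d^2}+\frac{CD^4e^{2R}}{d^2}\sum_{w\ge2}\Big(\frac{CD^5e^{2R}np}d\Big)^{w-2}.$$
The ratio of this series is at most $n^{-11\delta+o(1)}$, and $D^4e^{2R}\le n^{8\delta}=o(d)$. So $\mathbb E\,\mathrm{Corr}^2=o(1/d)$. ∎

### 4.7 Proof of Theorem 1

Suppose first that $\gamma>\beta$. Part (a) follows from Theorem 2. Part (b) follows from Theorem 5(a), since $\sigma^2\ge n^{\gamma-\beta+o(1)}$.

Next suppose $\gamma<\min\{\beta,1\}$. Then $\sigma_c^{-2}=\Theta(\log n)$, and the maximizer $s$ in (3) is bounded away from zero. If $\sigma^2\ge(1+\epsilon)\sigma_c^2$, then (6) gives
$$\log\Lambda_s\le-\frac\epsilon{1+\epsilon}\cdot\frac{s(1+s)}{2\sigma_c^2}\le-c\log n.$$
Theorem 4 then proves (b). The lower bound in (c) is Theorem 5(b).

It remains to verify (7) for the algorithmic claims when $\gamma\le\min\{\beta,1\}$. By adding noise, we may assume that $\sigma^2=(1-\epsilon)\sigma_c^2$ if this inequality is strict, and that $\sigma^2=C/\log n$ otherwise. In both cases, (6) gives, uniformly over $0\le s\le r$,
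$$\log\Lambda_s\ge\max\big\{(cs-o(1))\log n,\ \log np-s\log d\big\}\ge c'\log n.$$

Under $P$, we have $\log L\sim\mathcal N(1/(2\sigma^2),1/\sigma^2)$. If $1/(2\sigma^2)\ge\log d$, take $t=d$. The left side of (7) is then at least $np/2$. Otherwise take
$$s=\min\{r,\ \sigma^2\log d-\tfrac12\},\qquad t=e^{(s+1/2)/\sigma^2}\in[2,d].$$
Then $P(L\ge t)=e^{-s^2/(2\sigma^2)}n^{o(1)}$. Since $s=r$ or $t=d$, we also have $(t/d)^r=(t/d)^s$. So the left side of (7) equals $\Lambda_sn^{o(1)}$, and Theorem 3 applies. ∎

### 4.8 Helper Lemmas and Proofs

*Proof of Lemma 2.* Let $\Sigma$ be the sum of $2^{|F|}\psi(F)$ over connected $F\subseteq A$ with $1\le|F|\le3DT^2$, with ranks computed in $A$. There are at most $n^vv^{2k}/v!$ possible edge sets with $v$ vertices and $k$ edges. Using (5) and $d^s\le n$,
$$\mathbb E\Sigma\le n\sum_{k\ge1}\ \sum_{v\le3DT^2+1}\frac{(4\lambda v^2\Lambda_s)^k}{v!}=o(n).$$
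So $\Sigma\le n^2$ w.h.p. Next consider connected sets with at most $T$ edges and $\psi\ge1$ that contain objects 1 and 2. By exchangeability, their expected number is $O(T^2n^{-2})\,\mathbb E\Sigma=o(1)$. Assume from now on that $\Sigma\le n^2$ and that there is no such set.

Start with $E_0=\emptyset$. We maintain the property that every component of $E_0$ has $\psi\ge1$ and at most $T$ edges. Let $F$ be a connected edge set of the current contracted graph, with $|F|\le DT$. Let $F^+$ be $F$ together with the components of $E_0$ that it touches. Then $F^+$ is connected in $A$ and has at most $3DT^2$ edges. Its rank in $A$ is the rank of $F$ after contraction plus the ranks of those components. Hence
$$\psi_A(F^+)\ge\psi_{A/E_0}(F).\tag{23}$$

If some such $F$ has $\psi_{A/E_0}(F)>1$, add it to $E_0$. The new component $F^+$ has $\psi>1$, so $2^{|F^+|}\le\Sigma\le n^2$ and $|F^+|\le T$. The property is thus maintained. When the process stops, objects 1 and 2 are still separate. No loop remains, because a loop has $\psi>1$. Since $\psi$ is multiplicative over components, (i) holds.

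By submodularity and (i),
$$\psi(F)\psi(F')\le\psi(F\cup F')\,\psi(F\cap F')\le\psi(F\cup F').$$
This gives (ii) by induction.

Let $\Sigma_{j,k}$ be the sum in (iii). Expand $\Sigma_{j,k}^T$ and apply (ii) to each $T$-tuple. The union $F$ of a tuple is connected and has at most $DT$ edges. It arises from at most $(DT)^{kT}$ tuples. The map $F\mapsto F^+$ is injective, so (23) gives $\Sigma_{j,k}^T\le(DT)^{kT}n^2$. Taking $T$th roots proves (iii). ∎

*Proof of Lemma 3.* For a pair $uv$ of distinct points of $\mathcal P$, let $y_{uv}=-1$ if the points lie in one object, and $y_{uv}=e^{\mathbf t_{uv}}-1$ otherwise. Summing over all sets $F$ of such pairs, define
$$\Psi(\zeta,\mathbf t)=\sum_F\zeta^{\operatorname{rk}F}\prod_{uv\in F}y_{uv}.$$
If the points receive independent uniform labels $z_u\in[k]$, then
$$\Psi(1/k,\mathbf t)=\mathbb E\prod_{uv}\big(1+y_{uv}\mathbb I\{z_u=z_v\}\big).$$
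Independent labels in $[d]$, conditioned to be distinct within each object, have the law of the tracks. Thus
$$\mathbb E\exp\Big(\sum_{uv}\mathbf t_{uv}x_{uv}\Big)=\Psi(1/d,\mathbf t)/\Psi(1/d,0).\tag{24}$$

Grouping the labelings by the partition $\pi$ of $\mathcal P$ that they induce gives
$$\Psi(\zeta,\mathbf t)=\sum_\pi c_\pi\,\zeta^{w-|\pi|}\prod_{i<|\pi|}(1-i\zeta).$$
This holds for every $\zeta=1/k$, and hence identically. Here $c_\pi$ is the product of $1+y_{uv}$ over the pairs inside the blocks of $\pi$. It is either zero or $\exp(\frac12\sum_{S\in\pi}\mathbf 1_S^\top\mathbf t\,\mathbf 1_S)$. Singletons contribute nothing to this exponent, so $|c_\pi|\le e^{R(w-|\pi|)}$ when $\|\mathbf t\|_{\rm op}\le R$. The finest partition has $c_\pi=1$, and at most $w^{2i}$ partitions have $w-|\pi|=i$. It follows that
$$|\Psi-1|\le\tfrac12\qquad\text{for }|\zeta|\le\zeta_0:=e^{-R}/(100w^2).$$
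In this region, $\log\Psi$ is analytic and bounded by 1.

For $\mathcal P'\subseteq\mathcal P$, let $\mathbf t^{\mathcal P'}$ keep only the entries of $\mathbf t$ inside $\mathcal P'$. This does not increase the operator norm. Put
$$\mathcal K(\zeta,\mathbf t)=\sum_{\mathcal P'\subseteq\mathcal P}(-1)^{|\mathcal P\setminus\mathcal P'|}\log\Psi(\zeta,\mathbf t^{\mathcal P'}).$$
Then $|\mathcal K|\le2^w$, and $\mathcal K(1/d,\cdot)=\mathcal K_{\mathcal P}$ by (24).

The Taylor coefficients of $\log\Psi$ in $\zeta$ are polynomials in the $y_{uv}$, regarded as free variables. Consider a monomial with support $F$. By subadditivity of rank, it carries a power of $\zeta$ of at least $\operatorname{rk}F$. It occurs only if $F$ is connected, because $\Psi$ factorizes over the components of $F$ when the other variables vanish. The alternating sum keeps only monomials whose support covers $\mathcal P$. So $\mathcal K$ vanishes to order at least $w-1$ at $\zeta=0$. The Schwarz lemma gives $|\mathcal K(1/d,\mathbf t)|\le2^w(d\zeta_0)^{1-w}$, which is (9).

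For the last claim, note that $w\le2m$. If $d\ge100ew^2$, take $R=1$ and give each of the $m$ entries of $\alpha$ its own variable, of modulus at most $1/m$. Cauchy's estimate gives $|\kappa_\alpha|\le m^m2^w(100ew^2/d)^{w-1}$. For smaller $d$, the same bound follows from $|\kappa_\alpha|\le m^m$, which the moment–cumulant formula gives for all variables with values in $[0,1]$. ∎
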